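\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Step}[1]{\medskip\noindent\emph{Step #1:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
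\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}

\begin{document}

\title[Bounded t-structures beyond the discrete case]{Bounded t-structures beyond the discrete case:\\ graded quivers and algebras with radical square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broomhead, Pauksztello and Ploog classified the bounded t-structures on discrete derived categories. We classify them on the perfect derived category of every graded quiver whose oriented cycles have positive degree. This includes the bounded derived categories of all algebras with radical square zero, whatever their representation type or global dimension. Each bounded t-structure is a single tilt of one with a length heart.
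\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
Call a bounded t-structure \emph{algebraic} if its heart is a length category with finitely many simple objects. For a finite-dimensional algebra, such t-structures correspond to silting objects \cite{KoY}. The classification of bounded t-structures on discrete derived categories in \cite{BPP} rests on the fact that there are no others. This already fails for the Kronecker quiver, whose derived category has the heart $\coh\mathbb{P}^1$. One would therefore like to know what the remaining t-structures look like, and when they occur.

We answer both questions for the categories $\sD=\per(\kk Q)$, where $Q$ is a finite graded quiver all of whose oriented cycles have positive degree. Among them are the categories studied in \cite{BPP}, and the bounded derived categories of all hereditary algebras and of all algebras with radical square zero. Most of these are wild, and many have neither a Serre functor nor a silting object.

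The answer is expressed through \emph{frames}. A frame is a wide subcategory $\sW$ of graded $\kk Q$-modules which is stable under raising degrees and satisfies two finiteness conditions (Definition~\ref{def:frame}). It is determined by a rigid representation of a finite acyclic quiver, so it is a combinatorial datum. To each frame we attach an ungraded acyclic quiver $\Delta(\sW)$ with as many vertices as $Q$.

\begin{maintheorem}
Let $Q$ be a finite graded quiver whose oriented cycles have positive degree, and let $\sD=\per(\kk Q)$.
\begin{enumerate}[label=(\arabic*)]
\item Every bounded t-structure on $\sD$ is a single Happel--Reiten--Smal\o\ tilt of an algebraic t-structure.
\item The bounded t-structures on $\sD$ are in bijection with the pairs $(\sW,\sF)$, where $\sW$ is a frame and $\sF$ is a torsion-free class in $\fmod\kk\Delta(\sW)$ containing the projective modules.
\item All bounded t-structures on $\sD$ are algebraic if and only if no heart contains infinitely many bricks with the same class in $K_0(\sD)$, if and only if there are only countably many bounded t-structures.
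\end{enumerate}
\end{maintheorem}

These statements are Theorem~\ref{thm:tilt}, Theorem~\ref{thm:classification} and Corollary~\ref{cor:dichotomy}. For algebras, (1) is sharp with respect to both Loewy length and global dimension: Example~\ref{ex:plane} shows that it fails for an algebra of global dimension two with radical cube zero.

The closest earlier work is that of Stanley and van Roosmalen \cite{SvR}, who describe t-structures on derived categories of hereditary algebras by sequences of wide subcategories and torsion classes. When all arrows have degree zero, (2) is the bounded case of their classification, in dual form. The idea of passing from a t-structure to the wide subcategory it generates, used in Section~\ref{sub:generated}, is theirs. For a general grading, $\sD$ is not the derived category of a hereditary abelian category, and cannot be treated one homological degree at a time. We replace their sequences by a single shift-stable subcategory of graded modules, and construct a simple-minded collection from it. Other special cases are Dynkin quivers \cite{KV}, the Kronecker quiver \cite{GKR} and the discrete derived categories \cite{BPP}. Silting-discreteness of graded path algebras is studied by Fushimi \cite{Fushimi}; for its relation to t-structures see \cite{AMY}.

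Statement (3) says that, for these categories, non-algebraic t-structures are always caused by continuous families of objects. We do not prove this for arbitrary finite-dimensional algebras. There it would follow from the second brick-Brauer--Thrall conjecture, which remains open; see \cite{MP} for recent progress.

Section~\ref{sec:graded} describes $\sD$ in terms of graded modules. Section~\ref{sec:frames} constructs an algebraic heart from each frame, and Section~\ref{sec:classification} contains the classification. We end with examples. Conventions and the standard results we use are listed in Appendix~\ref{app}.

\section{Graded quivers and their derived categories}
\label{sec:graded}

\noindent
The field $\kk$ is algebraically closed. Modules are right modules, and subcategories are full and closed under isomorphisms.

\subsection{The categories}

Let $Q$ be a quiver with $n\geq1$ vertices and finitely many arrows, each having a degree in $\IZ$. \emph{We assume throughout that every oriented cycle has positive degree.} Regard $R=\kk Q$ as a dg algebra with zero differential, and let $\sD=\per(R)$, with suspension $\Sigma$.

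Shifting the indecomposable summands of $R$ does not change $\sD$. It replaces the degree of an arrow $a\colon i\to j$ by $\deg a+h(i)-h(j)$, for a function $h\colon Q_0\to\IZ$. If $h(i)$ is the least degree of a path ending at $i$, then all new degrees are non-negative. So \emph{we assume that $\deg a\geq0$ for all arrows}. The arrows of degree zero form an acyclic quiver, hence each graded piece of $R$ is finite-dimensional.

\begin{example}\label{ex:classes}
The following categories are of this form.
\begin{enumerate}[label=(\arabic*)]
\item The category $\Db(\fmod\kk Q)$ for an acyclic quiver, with all arrows in degree zero.
\item The category $\Db(\fmod A)$ for a finite-dimensional algebra with $\rad^2A=0$. It is generated by the sum $S$ of the simple modules, so it is the perfect derived category of the dg endomorphism algebra of $S$. The cohomology $\Ext_A^*(S,S)$ is a path algebra with all arrows in degree one. Choosing cocycles for the arrows gives a quasi-isomorphism from this path algebra to the dg algebra.
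\item The discrete derived categories $\Db(\Lambda(r,n,m))$ of finite global dimension considered in \cite{BPP}. They come from acyclic graded quivers of type $\tilde A$ by \cite{KaY}.
\end{enumerate}
\end{example}

\subsection{Graded modules}

Let $\sG$ be the category of finitely presented graded $R$-modules, with morphisms of degree zero. Its objects are representations of the acyclic quiver $\tilde Q$ with vertices $Q_0\times\IZ$ and arrows $(i,m)\to(j,m+\deg a)$ for $a\colon i\to j$. The category $\sG$ is abelian, hereditary and Hom-finite, and it has enough projectives. Undecorated $\Hom$ and $\Ext^1$ are taken in $\sG$. We write $(\Sigma X)^j=X^{j+1}$, and reserve $[1]$ for the shift of $\Db(\sG)$.

Let $\sG_{\geq m}$ consist of the modules vanishing in all degrees below $m$. This is a Serre subcategory, and each of its objects has a projective resolution inside it.

A graded module is a dg module with zero differential. More generally, totalisation is a triangle functor $\Db(\sG)\to\sD$ which sends $X[1]$ to $\Sigma X$. In the other direction we have the total cohomology functor $H^*$. The next lemma is standard; compare \cite{KYZ}.

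\begin{lemma}\label{lem:uct}
\begin{enumerate}[label=(\arabic*)]
\item Every $X\in\sD$ is isomorphic to $H^*X\in\sG$.
\item For $X,Y\in\sG$ and $j\in\IZ$ there is an exact sequence
\[ 0\to\Ext^1(X,\Sigma^{j-1}Y)\to\Hom_\sD(X,\Sigma^jY)\xrightarrow{H^*}\Hom(X,\Sigma^jY)\to0 .\]
\item The cocone in $\sD$ of a morphism $f$ of $\sG$ is $\ker f\oplus\Sigma^{-1}\coker f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finitely presented graded modules are closed under kernels, cokernels and extensions, so $H^*$ maps $\sD$ to $\sG$. For $P\in\sG$ projective and $Z\in\sD$ we have $\Hom_\sD(P,Z)=\Hom(P,H^*Z)$. A projective resolution $0\to P_1\to P_0\to X\to0$ gives a triangle in $\sD$, and applying $\Hom_\sD(-,Z)$ yields
\[ 0\to\Ext^1(X,\Sigma^{-1}H^*Z)\to\Hom_\sD(X,Z)\to\Hom(X,H^*Z)\to0 .\]
This proves (2). For $X=H^*Z$, a lift of the identity is an isomorphism, which proves (1). For (3), the cocone of $f$ in $\Db(\sG)$ is $\ker f\oplus(\coker f)[-1]$ because $\sG$ is hereditary. Now totalise.
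\end{proof}

From now on we identify the objects of $\sD$ with those of $\sG$. A class of objects which is closed under extensions in $\sD$ is closed under extensions in $\sG$, but the converse is false in general.

\section{Frames and their hearts}
\label{sec:frames}

\subsection{Frames}

\begin{definition}\label{def:frame}
A \emph{frame} is a wide subcategory $\sW\subseteq\sG$ such that
\begin{enumerate}[label=(F\arabic*)]
\item $\Sigma^{-1}\sW\subseteq\sW$;
\item $\sG_{\geq N}\subseteq\sW\subseteq\sG_{\geq-N}$ for some $N\geq0$;
\item every projective object of $\sG$ has a left $\sW$-approximation.
\end{enumerate}
\end{definition}

For the rest of this section, fix a frame $\sW$ and an integer $N$ as in (F2). The subcategories $\sW_m=\Sigma^{-m}\sW$, for $m\in\IZ$, form a decreasing sequence of frames. There are two complements of $\sW_1$ in $\sW$,
\[ \sB=\sW\cap\sW_1^\perp \qquad\text{and}\qquad \sC=\sW\cap{}^\perp\sW_1 , \]
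where perpendicular categories are taken with respect to both $\Hom$ and $\Ext^1$. Both are wide subcategories. The first will carry the torsion-free class in the classification, and the second will supply the simple objects of a heart.

\begin{lemma}\label{lem:reflection}
Let $P\in\sG$ be projective. There are morphisms $P\to L_mP$ with $L_mP\in\sW_m$ such that
\[ \Hom(L_mP,W)\xrightarrow{\sim}\Hom(P,W)\quad\text{and}\quad\Ext^1(L_mP,W)=0\qquad\text{for all }W\in\sW_m .\]
We have $L_mP=P$ for $m\ll0$ and $L_mP=0$ for $m\gg0$. The kernel and cokernel of the induced map $L_mP\to L_{m+1}P$ lie in $\Sigma^{-m}\sC$.
\end{lemma}

\begin{proof}
Let $f\colon P\to L_mP$ be a minimal left $\sW_m$-approximation. Suppose that $gf=0$ for some $g\colon L_mP\to W$ in $\sW_m$. Then $f$ factors through the inclusion $i$ of $\ker g\in\sW_m$. By the approximation property, $f=ihf$ for some $h\colon L_mP\to\ker g$. Minimality makes $ih$ invertible, so $g=0$. Thus $\Hom(L_mP,-)\cong\Hom(P,-)$ on $\sW_m$. This functor is exact and $\sW_m$ is closed under extensions, so $\Ext^1(L_mP,-)$ vanishes on $\sW_m$.

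By (F2), we have $P\in\sW_m$ for $m\ll0$ and $\Hom(P,\sW_m)=0$ for $m\gg0$. Finally, $L_mP\to L_{m+1}P$ induces isomorphisms on $\Hom(-,W)$ and $\Ext^1(-,W)$ for $W\in\sW_{m+1}$. Its cone in $\Db(\sG)$ is the direct sum of its cokernel and its shifted kernel. Hence both of these lie in $\sW_m\cap{}^\perp\sW_{m+1}=\Sigma^{-m}\sC$.
\end{proof}

Every object of $\sW$ is a quotient of some $L_0P$. As $\sG$ is hereditary, the kernel is projective in $\sW$, hence a summand of some $L_0P'$. So the objects $L_0P$ generate $\Db_\sW(\sG)$ as a thick subcategory.

\begin{proposition}\label{prop:perp}
\begin{enumerate}[label=(\arabic*)]
\item There is a finite acyclic quiver $\Delta(\sW)$ with $\sB\simeq\fmod\kk\Delta(\sW)$.
\item The inclusion $\Db_\sB(\sG)\subseteq\Db_\sW(\sG)$ has a left adjoint $\pi$, whose kernel is $\Db_{\sW_1}(\sG)$. For $X\in\sW$ we have $\pi X\cong F_X\oplus K_X[1]$ with $F_X,K_X\in\sB$, and there is an exact sequence
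\begin{equation}\label{eq:five}
0\to K_X\to W_X\to X\to F_X\to W'_X\to0\qquad\text{with } W_X,W'_X\in\sW_1 .
\end{equation}
The object $K_X$ is projective in $\sB$.
\item The functor $\pi$ restricts to an equivalence $\Db_\sC(\sG)\to\Db_\sB(\sG)$, and $\sC$ is a length category with finitely many simple objects.
\end{enumerate}
\end{proposition}

Sequences such as \eqref{eq:five} are familiar from the Ext-orthogonal pairs of \cite{KS}.

\begin{proof}
(1) We have $\sG_{\geq N+1}\subseteq\sW_1\subseteq\sW$. For $X\in\sG$, put $\bar X=X/X^{\geq N+1}$. This module is finite-dimensional, hence finitely presented, and so $X^{\geq N+1}\in\sG_{\geq N+1}$. Therefore $X\mapsto\bar X$ preserves $\sW_0=\sW$ and $\sW_1$.

For $m=0,1$, let $\bar\sW_m$ consist of the objects of $\sW_m$ vanishing in degrees above $N$. It is a wide subcategory of the representations of the finite acyclic subquiver of $\tilde Q$ on $Q_0\times[-N,N]$. Put $P=\bigoplus_{|j|\leq N}\Sigma^jR$. By Lemma~\ref{lem:reflection}, the object $E_m=\overline{L_mP}$ represents the faithful exact functor $\Hom(P,-)$ on $\bar\sW_m$. So $E_m$ is a projective generator, and $\bar\sW_m$ is the module category of a finite-dimensional hereditary algebra.

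A module lies in $\sG_{\geq N+1}^\perp$ exactly when it vanishes in degrees above $N$. Every object of $\bar\sW_1$ has a two-term resolution by summands of powers of $E_1$. It follows that $\sB=\bar\sW_0\cap E_1^\perp$. Since $E_1$ is rigid, (1) follows from \ref{fact:perp}.

(2) By \ref{fact:perp} again, for $X\in\sW$ there is a morphism from $\bar X$ to an object $\pi X$ of $\Db_\sB(\sG)$ whose cocone has cohomology in $\bar\sW_1$. The cocone $X'$ of the composite $X\to\bar X\to\pi X$ then has cohomology in $\sW_1$. Every object of $\Db_\sW(\sG)$ is a sum of shifted objects of $\sW$, and there are no non-zero morphisms from $\Db_{\sW_1}(\sG)$ to $\Db_\sB(\sG)$. So these two subcategories form a semi-orthogonal decomposition, which gives the adjoint.

For $j\neq0,-1$, the long exact cohomology sequence shows $H^j(\pi X)\cong H^{j+1}(X')\in\sB\cap\sW_1=0$. What remains of that sequence is \eqref{eq:five}. For $Y\in\sB$, the space $\Ext^1(K_X,Y)$ is a quotient of $\Ext^1(W_X,Y)=0$. Hence $K_X$ is projective in $\sB$.

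(3) There are no non-zero morphisms from $\Db_\sC(\sG)$ to $\Db_{\sW_1}(\sG)$, so $\pi$ is fully faithful on $\Db_\sC(\sG)$. The image is thick, because idempotents split in $\Db_\sC(\sG)$. By Lemma~\ref{lem:reflection} it contains all objects $\pi L_0P$, and these generate $\Db_\sB(\sG)$.

As $\sC\cap\sG_{\geq N+1}\subseteq\sC\cap\sW_1=0$, the additive function $X\mapsto\dim\bar X$ is positive on the non-zero objects of $\sC$. So $\sC$ is a length category. It has finitely many simple objects since $K_0(\sC)\cong K_0(\sB)$.
\end{proof}

\begin{remark}\label{rem:countable}
The frame $\sW$ is determined by $N$ and the rigid representation $E_0$. A rigid representation of a finite acyclic quiver is determined by its dimension vector. In particular, there are only countably many frames.
\end{remark}

\subsection{The algebraic t-structure of a frame}

\begin{proposition}\label{prop:heart}
The simple objects of $\sC$ are the simple objects of the heart $\sH_\sW$ of an algebraic t-structure on $\sD$. Its co-aisle $\sV_\sW$ contains $\sW$, and $\sC$ is a full subcategory of $\sH_\sW$.
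\end{proposition}

\begin{proof}
Let $C\in\sC$ and $X\in\sW$. For $j<0$ we have $\Sigma^jX\in\sW_1$, so Lemma~\ref{lem:uct}(2) gives
\begin{equation}\label{eq:negative}
\Hom_\sD(C,\Sigma^jX)=0\ \text{ for } j<0,\qquad \Hom_\sD(C,X)=\Hom(C,X).
\end{equation}
Thus the simple objects of $\sC$ are pairwise orthogonal bricks in $\sD$ with no negative extensions between them.

The triangulated subcategory they generate contains all $\Sigma^m\sC$. By Lemmas~\ref{lem:reflection} and~\ref{lem:uct}(3), it contains the cocone of each map $L_mP\to L_{m+1}P$. These maps lead from $P$ to $0$ in finitely many steps. So the subcategory contains every projective $P$, and is equal to $\sD$.

We have found a simple-minded collection, and \ref{fact:smc} gives the t-structure. The remaining two claims follow from \eqref{eq:negative}.
\end{proof}

It follows that the number of vertices of $\Delta(\sW)$ is the rank of $K_0(\sD)$. For the frame $\sG_{\geq0}$ we have $\sB=\fmod R^0$, so this number is always $n$.

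\begin{proposition}\label{prop:sandwich}
Let $\sV$ be a subcategory which is closed under extensions in $\sD$ and satisfies $\sW_1\subseteq\sV\subseteq\sW$. Then $\sV$ is the co-aisle of a bounded t-structure, which is a tilt of the t-structure with heart $\sH_\sW$.
\end{proposition}

\begin{proof}
The subcategory $\Sigma^{-1}\sV_\sW$ is the extension closure of the $\Sigma^j\sC$ with $j<0$, and these lie in $\sW_1$. Hence
\[ \Sigma^{-1}\sV_\sW\subseteq\sV\subseteq\sV_\sW .\]
The class $\sH_\sW\cap\sV$ is closed under extensions. It is also closed under subobjects, since an inclusion $Y\subseteq X$ in $\sH_\sW$ gives a triangle $\Sigma^{-1}(X/Y)\to Y\to X$. As $\sH_\sW$ is a length category, $\sH_\sW\cap\sV$ is a torsion-free class.

Each $X\in\sV_\sW$ has a truncation triangle $X_0\to X\to X_1$ with $X_0\in\sH_\sW$ and $X_1\in\Sigma^{-1}\sV_\sW$. Both $X_1$ and $\Sigma^{-1}X_1$ lie in $\sV$. So $X\in\sV$ if and only if $X_0\in\sV$, and $\sV$ is the co-aisle given by \ref{fact:hrs}.
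\end{proof}

\section{Classification of bounded t-structures}
\label{sec:classification}

\subsection{The frame of a t-structure}
\label{sub:generated}

In this subsection, $\sV$ is the co-aisle of a bounded t-structure on $\sD$. We view it as a class of graded modules, closed under extensions, summands and $\Sigma^{-1}$.

\begin{lemma}\label{lem:closure}
Let $f\colon X\to Y$ be a morphism of $\sG$ with $X\in\sV$.
\begin{enumerate}[label=(\arabic*)]
\item If $Y\in\Sigma\sV$, then $\ker f\in\sV$ and $\coker f\in\Sigma\sV$.
\item If $Y\in\sV$, then $\im f\in\sV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cocone of $f$ is an extension in $\sD$ of $X$ and $\Sigma^{-1}Y$, so it lies in $\sV$. Now apply Lemma~\ref{lem:uct}(3).

(2) As $\sG$ is hereditary, the map $\Ext^1(\coker f,X)\to\Ext^1(\coker f,\im f)$ is surjective. So the sequence $0\to\im f\to Y\to\coker f\to0$ is the pushout of some $0\to X\to Z\to\coker f\to0$. The pushout square gives an exact sequence $0\to X\to\im f\oplus Z\to Y\to0$, whose middle term lies in $\sV$.
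\end{proof}

\begin{proposition}\label{prop:frame}
Let $\sW$ be the class of cokernels of morphisms of $\sG$ between objects of $\sV$. Then $\sW$ is a frame, and $\sW_1\subseteq\sV\subseteq\sW$. Moreover, the kernel of any morphism in $\sG$ from an object of $\sV$ to an object of $\sW$ lies in $\sV$.
\end{proposition}

\begin{proof}
Since $\sV\subseteq\Sigma\sV$, Lemma~\ref{lem:closure}(1) gives $\sV\subseteq\sW\subseteq\Sigma\sV$. This proves (F1) and the asserted inclusions. A second application of the same lemma proves the last sentence of the proposition.

\Step{1} \emph{$\sW$ is wide.}
Let $W,W'\in\sW$. By Lemma~\ref{lem:closure}(2), there are epimorphisms $p\colon Y\to W$ and $p'\colon Y'\to W'$ with $Y,Y',\ker p,\ker p'\in\sV$.

Consider a morphism $g\colon W\to W'$. We know that $\ker(gp)\in\sV$, so $\ker g=\ker(gp)/\ker p$ lies in $\sW$. The kernel of $(gp,-p')\colon Y\oplus Y'\to W'$ also lies in $\sV$. The cokernel of its projection to $Y'$ is $\coker g$, which therefore lies in $\sW$.

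Now consider an extension $0\to W'\to E\to W\to0$. Pull it back along $p$, and lift the resulting class through the surjection $\Ext^1(Y,Y')\to\Ext^1(Y,W')$. We obtain an extension $Y''\in\sV$ of $Y$ and $Y'$, and an epimorphism $Y''\to E$ whose kernel is an extension of $\ker p$ and $\ker p'$. Hence $E\in\sW$.

\Step{2} \emph{$\sW$ satisfies \textup{(F2)}.}
The t-structure is bounded, so the cohomology objects of $R$ with respect to it lie in some interval of degrees $[-N,N]$. For $X\in\sV$ and $j<-N$, this gives $X^j=\Hom_\sD(\Sigma^{-j}R,X)=0$. Thus $\sW\subseteq\sG_{\geq-N}$. It also gives $\Sigma^{-j}R\in\sV$ for $j\geq N$. Every object of $\sG_{\geq N}$ has a presentation by sums of summands of these modules, so $\sG_{\geq N}\subseteq\sW$.

\Step{3} \emph{$\sW$ satisfies \textup{(F3)}.}
Let $P$ be projective, and let $u\colon P\to V$ be its truncation to $\sV$. A morphism $P\to W$ with $W\in\sW$ lifts along an epimorphism $Y\to W$ with $Y\in\sV$. The lift factors through $u$ in $\sD$. Applying $H^*$ shows that $H^*u$ is a left $\sW$-approximation in $\sG$.
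\end{proof}

We call $\sW$ the \emph{frame of $\sV$}. It is the smallest wide subcategory containing $\sV$. Propositions~\ref{prop:frame} and~\ref{prop:sandwich} together give our first main result.

\begin{theorem}\label{thm:tilt}
Every bounded t-structure on $\sD$ is a tilt of an algebraic t-structure, namely of the one attached to its frame. \qed
\end{theorem}

\subsection{The t-structures with a given frame}

Let $\sW$ be a frame, with $\sB$ and $\pi$ as in Proposition~\ref{prop:perp}. For a torsion-free class $\sF\subseteq\sB$, put
\[ \sV(\sW,\sF)=\{X\in\sW\mid\pi X\in\sF\}=\{X\in\sW\mid K_X=0\text{ and }F_X\in\sF\}. \]

\begin{theorem}\label{thm:classification}
The assignment $(\sW,\sF)\mapsto\sV(\sW,\sF)$ is a bijection between
\begin{enumerate}[label=(\arabic*)]
\item pairs consisting of a frame $\sW$ and a torsion-free class $\sF$ of $\sB\simeq\fmod\kk\Delta(\sW)$ which contains the projective objects of $\sB$, and
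\item co-aisles of bounded t-structures on $\sD$.
\end{enumerate}
The inverse sends $\sV$ to its frame and the class $\sV\cap\sB$.
\end{theorem}

\begin{proof}
In the first three steps, $(\sW,\sF)$ is a pair as in (1) and $\sV=\sV(\sW,\sF)$. Clearly $\sW_1\subseteq\sV\subseteq\sW$, and $\sV$ is closed under extensions in $\sG$.

\Step{1} \emph{$\sV$ is closed under subobjects in $\sW$.}
Let $0\to Y\to X\to Z\to0$ be exact in $\sW$, with $X\in\sV$. Applying $\pi$ and taking cohomology gives an exact sequence
\[ 0\to K_Y\to K_X\to K_Z\to F_Y\to F_X .\]
Since $K_X=0$, we get $K_Y=0$. The object $F_Y$ is an extension of $K_Z$ and a subobject of $F_X$. As $K_Z$ is projective in $\sB$, both of these lie in $\sF$. Hence $Y\in\sV$.

\Step{2} \emph{$\sV$ is the co-aisle of a bounded t-structure.}
By Proposition~\ref{prop:sandwich}, it suffices to show that $\sV$ is closed under extensions in $\sD$. A triangle $X\to Z\to Y\to\Sigma X$ with $X,Y\in\sV$ gives, on applying $H^*$, a morphism $g\colon\Sigma^{-1}Y\to X$ and an exact sequence
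\[ 0\to\coker g\to Z\to\Sigma\ker g\to0 .\]
Because $K_X=0$, sequence \eqref{eq:five} identifies $W_X$ with the kernel of $X\to F_X$. Now $\Sigma^{-1}Y\in\sW_1$ has no non-zero morphism to $F_X$, so $g$ factors through $W_X\in\sW_1$. Therefore $\im g$ and $\ker g$ lie in $\sW_1$.

It follows that $\coker g\in\sW$ and $\pi(\coker g)\cong\pi X$, so $\coker g\in\sV$. It also follows that $\Sigma\ker g$ is a subobject of $Y$ in $\sW$, so it lies in $\sV$ by Step~1. Hence $Z\in\sV$.

\Step{3} \emph{The pair is determined by $\sV$.}
The functor $\pi$ is the identity on $\sB$, so $\sF=\sV\cap\sB$. A wide subcategory containing $\sV$ contains $\sW_1$ and the projective objects of $\sB$. It thus contains $\sB$, and then all of $\sW$ by \eqref{eq:five}. So $\sW$ is the frame of $\sV$.

\Step{4} \emph{Every bounded t-structure occurs.}
Let $\sV$ be any bounded co-aisle, $\sW$ its frame and $\sF=\sV\cap\sB$. By Proposition~\ref{prop:frame}, $\sV$ is closed under subobjects in $\sW$. So $\sF$ is a torsion-free class in $\sB$.

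If $X\in\sV(\sW,\sF)$, then \eqref{eq:five} shows that $X$ is an extension of $W_X\in\sW_1$ and a subobject of $F_X$ in $\sW$. Hence $X\in\sV$.

Conversely, let $X\in\sV$. Choose an epimorphism $p\colon Y\to W_X$ with $Y\in\Sigma^{-1}\sV$, and let $g\colon Y\to X$ be its composite with $W_X\to X$. Lemma~\ref{lem:closure}(1), applied to $\Sigma g$, gives $\ker g\in\Sigma^{-1}\sV\subseteq\sW_1$ and $\coker g\in\sV$. Also $\ker p\in\sW_1$, so
\[ K_X=\ker g/\ker p\in\sW_1\cap\sB=0 .\]
Moreover, $F_X$ is an extension of $\coker g$ and $W'_X\in\sW_1$, so $F_X\in\sV\cap\sB$. We have shown that $\sV=\sV(\sW,\sF)$.

Finally, each $B\in\sB$ is a quotient of some $X\in\sV$. By adjunction, the epimorphism factors through $\pi X=F_X\in\sF$. If $B$ is projective in $\sB$, then it is a summand of $F_X$, and so lies in $\sF$.
\end{proof}

\subsection{When are all hearts length categories?}

\begin{proposition}\label{prop:algebraic}
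Let $(\sW,\sF)$ be a pair as in Theorem~\ref{thm:classification}. If $\sF$ is functorially finite in $\sB$, then the corresponding t-structure is algebraic.
\end{proposition}

\begin{proof}
Put $\sV=\sV(\sW,\sF)$, and let $T\in\sF$ be the tilting object given by \ref{fact:tilting}. We claim that
\begin{equation}\label{eq:cosilting}
\sV=\{X\in\sD\mid\Hom_\sD(X,\Sigma^jT)=0\text{ for all }j>0\}.
\end{equation}
By Lemma~\ref{lem:uct}(2), the condition on the right says that $\Sigma^{-j}X\in{}^\perp T$ for all $j>0$, and that $\Ext^1(X,T)=0$.

The first part holds if $X\in\sW$, because $T\in\sW_1^\perp$. Conversely, suppose that it holds. By (F2), there is a least $m\geq0$ with $\Sigma^{-m}X\in\sW$. If $m>0$, then $\pi\Sigma^{-m}X=0$, since $T$ generates $\Db_\sB(\sG)$. This means that $\Sigma^{-m}X\in\sW_1$, contradicting minimality. So the first part is equivalent to $X\in\sW$.

For $X\in\sW$, adjunction gives $\Ext^1(X,T)=\Ext^1(F_X,T)\oplus\Hom(K_X,T)$. The projective object $K_X$ lies in $\sF$, so it embeds in a power of $T$. Hence this space vanishes exactly when $F_X\in\sF$ and $K_X=0$. This proves \eqref{eq:cosilting}.

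Let $X$ lie in the heart. Then $\Hom_\sD(X,\Sigma^jT)$ vanishes for $j>0$ by \eqref{eq:cosilting}, and for $j<0$ because $T\in\sV$. So $X\mapsto\dim\Hom_\sD(X,T)$ is an additive function on the heart. If it vanishes on $X$, then $\Sigma X\in\sV$ by \eqref{eq:cosilting}, which forces $X=0$. The heart is therefore a length category. Its simple objects give a basis of $K_0(\sD)\cong\IZ^n$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every bounded t-structure on $\sD$ is algebraic.
\item For every frame $\sW$, the quiver $\Delta(\sW)$ is a disjoint union of Dynkin quivers.
\item No heart of a bounded t-structure contains infinitely many non-isomorphic bricks with the same class in $K_0(\sD)$.
\item There are only countably many bounded t-structures on $\sD$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (b). Then each category $\sB$ has finitely many torsion-free classes, and all are functorially finite. Theorem~\ref{thm:classification} gives (a) by Proposition~\ref{prop:algebraic}, and (d) by Remark~\ref{rem:countable}.

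Assume that (b) fails, so that some $\Delta(\sW)$ has an extended Dynkin subquiver. The homogeneous simple regular representations of this subquiver form an infinite set $\mathcal S$ of pairwise Hom-orthogonal, non-projective bricks in $\sB$, all with the same dimension vector. For $\mathcal S'\subseteq\mathcal S$, the torsion-free class $\{Y\in\sB\mid\Hom(\mathcal S',Y)=0\}$ contains the projectives, and it meets $\mathcal S$ in the complement of $\mathcal S'$. So (d) fails. Under the equivalence of Proposition~\ref{prop:perp}(3), the objects of $\mathcal S$ correspond to shifts of pairwise non-isomorphic bricks of $\sC$. The classes of these bricks agree up to sign, hence agree. By Proposition~\ref{prop:heart} they are bricks in $\sH_\sW$, so (c) fails too.

It remains to show that (a) implies (c). This is a general fact, compare \cite{AMY}, and we recall the argument. Let $\sH$ be a heart. The union of an ascending chain of torsion-free classes of $\sH$ defines a tilt. The finitely many simple objects of its heart lie in the co-aisle of one member of the chain, so the chain stabilises. The same reasoning for torsion classes gives the descending chain condition. Each torsion-free class has finitely many covers, since these arise from tilting the corresponding heart at a simple object. By K\"onig's lemma, $\sH$ has finitely many torsion-free classes. Now a non-zero morphism from a brick to an object of the torsion-free class it generates is injective. So non-isomorphic bricks generate different classes, and $\sH$ has finitely many bricks.
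\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}[Hereditary algebras]
Suppose that all arrows have degree zero. Then $\sG$ is a direct sum of copies of $\fmod\kk Q$ indexed by $\IZ$. A frame is an increasing sequence of functorially finite wide subcategories of $\fmod\kk Q$, going from $0$ to the whole category in finitely many steps. The category $\sB$ is the product of the successive perpendicular categories. This is the situation of \cite{SvR}.
\end{example}

\begin{example}[Discrete derived categories]
Let $Q$ be an acyclic graded quiver of type $\tilde A$ in which the clockwise and the anticlockwise arrows have different total degrees. These are the quivers of Example~\ref{ex:classes}(3). Then $\tilde Q$ is a disjoint union of infinite lines, and its finite subquivers are disjoint unions of quivers of type $A$. By the proof of Proposition~\ref{prop:perp}, each $\sB$ is a wide subcategory of the representations of such a subquiver, so it has finitely many indecomposable objects. Corollary~\ref{cor:dichotomy} now shows that all bounded hearts are length categories. This recovers the corresponding part of \cite[Proposition~6.1]{BPP} without computing Hom-hammocks.
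\end{example}

\begin{example}[Radical square zero]
Let $h\colon Q_0\to\IZ$ satisfy $h(j)\leq h(i)+\deg a$ for every arrow $a\colon i\to j$. The set $\{(i,m)\mid m\geq h(i)\}$ is closed under successors in $\tilde Q$, and the modules supported on it form a frame. Here $\sB$ consists of the modules supported on the graph of $h$. So $\Delta(\sW)$ is the subquiver of $Q$ formed by the arrows for which equality holds.

Now let $\sD=\Db(\fmod A)$ with $\rad^2A=0$, so that all arrows have degree one. If $h$ takes only the values $0$ and $1$, we obtain the full subquivers of the separated quiver which contain one copy of each vertex. Requiring these to be Dynkin is Adachi's criterion for $A$ to be $\tau$-tilting finite \cite{Adachi}, that is, for the tilts of $\fmod A$ to be algebraic. Corollary~\ref{cor:dichotomy} extends the criterion to all bounded t-structures by letting $\sW$ run through all frames.
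\end{example}

\begin{example}[Radical cube zero]\label{ex:plane}
Let $A$ be the Beilinson algebra of $\mathbb{P}^2$. It has global dimension two and $\rad^3A=0$, and $\Db(\fmod A)\simeq\Db(\coh\mathbb{P}^2)$. We show that the t-structure with heart $\coh\mathbb{P}^2$ is not a tilt of an algebraic one.

Write $\sU$ for its aisle. If it were such a tilt, then by \cite{KoY} there would be a silting object $T$ whose aisle $\sU_T=\{X\mid\Hom(T,\Sigma^{>0}X)=0\}$ satisfies $\Sigma\sU\subseteq\sU_T\subseteq\sU$. Then $T\in\sU$, and there are no non-zero morphisms from $T$ to $\Sigma^2\sU$. But $\Sigma^2(T\otimes\omega)$ lies in $\Sigma^2\sU$, and receives a non-zero morphism from $T$ by Serre duality.
\end{example}

\appendix

\section{Conventions and standard results}
\label{app}

\noindent
A \emph{brick} is an object with endomorphism ring $\kk$, and a module $E$ is \emph{rigid} if $\Ext^1(E,E)=0$. A subcategory of an abelian category is \emph{wide} if it is closed under kernels, cokernels and extensions. For a wide subcategory $\sW\subseteq\sG$, we write $\Db_\sW(\sG)$ for the complexes with cohomology in $\sW$. Since $\sG$ is hereditary, every complex is the sum of its shifted cohomology objects, and the perpendicular categories
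\[ \sW^\perp=\{Y\mid\Hom(\sW,Y)=0=\Ext^1(\sW,Y)\},\qquad {}^\perp\sW=\{Y\mid\Hom(Y,\sW)=0=\Ext^1(Y,\sW)\} \]
are wide. A \emph{left $\sW$-approximation} of $P$ is a morphism from $P$ to an object of $\sW$ through which every other such morphism factors.

The \emph{aisle} and \emph{co-aisle} of a t-structure are $\sD^{\leq0}$ and $\sD^{\geq0}$. A t-structure with co-aisle $\sV'$ is a \emph{tilt} of one with co-aisle $\sV$ if $\Sigma^{-1}\sV\subseteq\sV'\subseteq\sV$. We use the following results.

\begin{enumerate}[label=(A\arabic*),itemsep=0.8ex]
\item\label{fact:hrs} Let a bounded t-structure have co-aisle $\sV$, heart $\sH$ and cohomology functor $H^0$. If $\sF$ is the torsion-free class of a torsion pair in $\sH$, then $\{X\in\sV\mid H^0X\in\sF\}$ is the co-aisle of a bounded t-structure \cite{HRS}. In a length category, the torsion-free classes are the non-empty classes closed under subobjects and extensions.

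\item\label{fact:smc} Let $S_1,\ldots,S_n$ generate $\sD$, with $\Hom_\sD(S_a,\Sigma^{<0}S_b)=0$ and $\dim\Hom_\sD(S_a,S_b)=\delta_{ab}$. Such a \emph{simple-minded collection} is the set of simple objects in the heart of an algebraic t-structure \cite{AlNofayan,KoY}. The co-aisle is the extension closure of the $\Sigma^{\leq0}S_a$. It consists of the objects $X$ with $\Hom_\sD(S_a,\Sigma^{<0}X)=0$ for all $a$.

\item\label{fact:perp} Let $E$ be a rigid module over a finite-dimensional hereditary algebra $\Lambda$. Then $E^\perp$ is equivalent to the module category of a finite-dimensional hereditary algebra \cite{GL}. The thick subcategory of $\Db(\fmod\Lambda)$ generated by $E$ is generated by an exceptional sequence, hence admissible \cite{Bondal}. Its right orthogonal consists of the complexes with cohomology in $E^\perp$.

\item\label{fact:tilting} Let $\sF$ be a functorially finite torsion-free class over such an algebra $\Lambda$ which contains the projective modules. Then there is a tilting module $T$ such that $\sF$ is the class of submodules of powers of $T$, and also $\sF=\{Y\mid\Ext^1(Y,T)=0\}$; this is dual to the description of tilting torsion classes in \cite[Chapter~VI]{ASS}. The module $T$ generates $\Db(\fmod\Lambda)$.
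\end{enumerate}

\end{document}
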